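\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\nabla\wedge}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Nearly Cloaking Active Electromagnetic Contents:\\
A Short Proof by Equivalent Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The regularized transformation-optics cloak with a general conducting layer is revisited for the time-harmonic Maxwell equations. Bao, Liu and Zou estimated its scattering amplitude uniformly in the passive and active contents being cloaked. We give a short and elementary proof of their theorem, for the full range of layer parameters. The device is replaced by an equivalent current in free space, and this current is estimated through the complex power that it delivers. The proof needs no auxiliary boundary value problem, boundary integral equation, trace estimate or compactness argument.
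\end{abstract}

\section{Introduction}

The subject of this paper is the approximate cloaking of electromagnetic (EM) waves by transformation optics \cite{GLU,Leo,PSS}. Our purpose is to simplify the proof of the near-cloaking theorem of Bao, Liu and Zou \cite{BLZ}.

An EM medium is given by its permittivity $\tilde\varepsilon$, permeability $\tilde\mu$ and conductivity $\tilde\sigma$. It is called {\it regular} if these are bounded, real symmetric matrix-valued functions, with $\tilde\varepsilon,\tilde\mu$ uniformly positive definite and $\tilde\sigma\ge0$. Outside a bounded domain $\Omega\subset\R^3$ we take $\tilde\varepsilon=\tilde\mu=\mathrm{Id}$ and $\tilde\sigma=0$. Fix a frequency $\omega>0$ and an entire solution $(E^i,H^i)$ of $\curl E^i=i\omega H^i$, $\curl H^i=-i\omega E^i$. In the presence of a current $\widetilde J\in L^2(\Omega)^3$, the total fields $\widetilde E,\widetilde H\in H_{loc}(\curl;\R^3)$ satisfy
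\begin{equation}\label{eq:maxwell}
\begin{cases}
\curl\widetilde E=i\omega\tilde\mu\widetilde H,\qquad
\curl\widetilde H=(\tilde\sigma-i\omega\tilde\varepsilon)\widetilde E+\widetilde J
&\mbox{in }\R^3,\\[2pt]
(\curl\widetilde E^+)\wedge\hat x-i\omega\widetilde E^+=o(|x|^{-1})
&\mbox{as }|x|\to\infty,
\end{cases}
\end{equation}
where $\widetilde E^+=\widetilde E-E^i$ and $\hat x=x/|x|$. As usual, $H(\curl;G)$ consists of the fields in $L^2(G)^3$ with curl in $L^2(G)^3$. The {\it scattering amplitude} is the tangential field $A_\infty$ on $\mathbb S^2$ determined by
\[
\widetilde E^+(x)=\frac{e^{i\omega|x|}}{|x|}A_\infty(\hat x)+\mathcal O(|x|^{-2}).
\]
A near-cloak should make $A_\infty$ small whatever is placed inside it.

Ideal cloaks blow up a point and require singular media. Kohn, Shen, Vogelius and Weinstein \cite{KSVW} blew up a region of small size $\rho$ instead, and an absorbing layer was added in \cite{KOVW} to suppress resonances. For the Maxwell equations, this construction was analyzed in \cite{LiuZhou} for balls and in \cite{BL} for general shapes. The theorem of \cite{BLZ} covers active contents and a three-parameter family of anisotropic layers. Other regularizations were later treated by layer potentials in \cite{DLU}. Nguyen and Tran \cite{NT1,NT2} used variational and compactness methods for spherical cloaks, with no layer or with a layer independent of $\rho$. For the latter they obtained the rate $\rho^3$, where \cite{BLZ} gives $\rho^2$, but their results do not cover the $\rho$-dependent layers.

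The proof in \cite{BLZ} follows the scheme of \cite{LiuSun,BL}. An energy identity controls the electric field in the layer. A duality argument then controls its tangential trace in $H^{-1/2}$, through an $H^2$ extension obtained from a Stokes system and a curl--curl system. Next, two exterior problems for a small obstacle are estimated, one of them in terms of this weak trace norm. That step rests on the layer-potential analysis of \cite[Section~3]{BL}. The estimates are finally closed with the help of the exterior admittance operator.

We keep the energy identity and dispense with the other steps. Cutting the field off inside the layer turns it into a free-space field $w$ driven by an explicit current $j$, and we study the single number $\pair{j}{\overline w}$. Its imaginary part gives the energy identity. Its real part bounds $j$, and hence $A_\infty$, unless the permeability of the layer is large. In that case an integration by parts suffices.

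The ingredients have precedents. Writing the complex power as the difference of a current term and a charge term is classical in antenna theory; see \cite{Van,GJ}. A similar splitting underlies the analysis of the electric field integral equation \cite{BH}. Energy estimates for small inclusions that are uniform in the contrast were developed for the conductivity equation in \cite{NV}. Our Lemma~\ref{lem:energy} is a version of \cite[Lemmas~3.2 and 3.3]{BLZ}, and the final absorption argument also comes from that paper. The test field in Case~1 of Lemma~\ref{lem:key} plays the role of the extension in \cite[Lemmas~3.4 and 3.5]{BLZ}; it is explicit here because only smooth data occur.

Section~2 describes the device and states the theorem, and Section~3 contains the proof.

\section{Near-cloak construction and the main result}

Let $D\Subset\Omega$ be bounded smooth domains with $0\in D$, and write $D_\rho=\rho D$. The cloaked region is $D_{1/2}\Subset D$, and it is surrounded by the conducting layer $L:=D\backslash\overline D_{1/2}$. For $0<\rho<1$, let $F$ be an orientation-preserving bi-Lipschitz map of $\R^3$ onto itself such that
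\[
F(x)=x\quad\mbox{in }\R^3\backslash\Omega,\qquad F(x)=x/\rho\quad\mbox{in }D_\rho .
\]
The device is the medium
\begin{equation}\label{eq:medium}
\tilde\varepsilon,\ \tilde\mu,\ \tilde\sigma=
\begin{cases}
F_*\mathrm{Id},\ \ F_*\mathrm{Id},\ \ 0&\mbox{in }\R^3\backslash\overline D,\\
\rho^{1-r}\alpha,\ \ \rho^{1-t}\gamma,\ \ \rho^{1-s}\beta\quad&\mbox{in }L,\\
\tilde\varepsilon_a,\ \ \tilde\mu_a,\ \ \tilde\sigma_a&\mbox{in }D_{1/2},
\end{cases}
\qquad
F_*\mathrm{Id}:=\frac{DF\,DF^T}{\det DF}\circ F^{-1}.
\end{equation}
Here $r,s,t\in\R$, the matrices $\alpha(x),\beta(x)$ are real symmetric with eigenvalues in $[c_0,C_0]\subset(0,\infty)$, and $\gamma^{-1}=\eta\,\mathrm{Id}$ with a constant $\eta\in[c_0,C_0]$. The medium $(\tilde\varepsilon_a,\tilde\mu_a,\tilde\sigma_a)$ is regular, and the current $\widetilde J\in L^2(D)^3$ vanishes outside $D$. They are arbitrary apart from the condition
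\begin{equation}\label{eq:current}
\tilde\sigma_a(x)\ge c_0\,\mathrm{Id}\qquad\mbox{for a.e. }x\in\operatorname{supp}(\widetilde J)\cap D_{1/2}.
\end{equation}

\begin{thm}[{\cite[Theorem~2.1]{BLZ}}]\label{thm:main}
Let $A^\rho_\infty$ be the scattering amplitude of a solution to \eqref{eq:maxwell}, with the medium and current as in \eqref{eq:medium}--\eqref{eq:current}. Set
\[
\zeta_1=\min\big(s+1,\ s+5-2(t+r),\ 5-2t-s\big),\qquad
\zeta_2=\min\big(s,\ s+2-t-r,\ 2-t\big).
\]
There are positive constants $\rho_0=\rho_0(\omega,D,\Omega)$ and $C=C(\omega,D,\Omega,c_0,C_0)$ such that, for $\rho<\rho_0$,
\begin{equation}\label{eq:main}
\|A^\rho_\infty\|_{L^\infty(\mathbb S^2)}\le C\Big(\rho^{\min(\zeta_1,3)}\|E^i\|_{H(\curl;\Omega)}
+\rho^{\zeta_1/2}\|\widetilde J\|_{L^2(D_{1/2})^3}+\rho^{\zeta_2}\|\widetilde J\|_{L^2(L)^3}\Big).
\end{equation}
\end{thm}

\begin{rem}
We have made explicit two conventions used in \cite{BLZ}: the layer separates $D_{1/2}$ from $\partial D$, and the pieces of $F$ agree on $\partial D_\rho$. That paper also assumes that $\zeta_1>0$ and that the domains are simply connected. Neither assumption is needed here, and $\rho_0$, like $C$, is independent of $r,s,t$.
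\end{rem}

\section{Proof of the main result}

\subsection{Function spaces and potentials}

Fix a ball $B\Supset D$ centered at the origin. Put $k=\omega\rho$, and assume throughout that $k\le1$ and $2\rho B\subset\Omega$. We write $\|\cdot\|_G$ for the $L^2(G)$ norm. Dot products and pairings are bilinear. The constants in $C$ and $\mathcal O(\cdot)$ depend only on $\omega,D,\Omega,c_0,C_0$. Besides the inequalities of Poincar\'e and Sobolev and interior estimates for $E^i$, we use three standard facts.

\begin{enumerate}
\item[(i)] If $T$ is an orientation-preserving bi-Lipschitz map of $\R^3$, then $T^*\phi:=DT^T(\phi\circ T)$ is a bijection of $H_{loc}(\curl;\R^3)$, and $\curl T^*\phi=(\det DT)(DT)^{-1}(\curl\phi)\circ T$. This is the chain rule.

\item[(ii)] The spaces $H^1(D)$ and $H(\curl;D)$ have bounded extension operators into $H^1(\R^3)$ and $H(\curl;\R^3)$, with the extensions compactly supported in $B$. One reflects across $\partial D$ and cuts off; see \cite{HLZ} for Lipschitz domains.

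\item[(iii)] The Cartesian components of a radiating Maxwell field satisfy the Sommerfeld radiation condition. If $v$ satisfies this condition and $f=-\Delta v-k^2v$ is a compactly supported distribution, then $v=\Phi_k*f$, where $\Phi_k(x)=e^{ik|x|}/(4\pi|x|)$, because an entire radiating solution vanishes \cite[Chapters~2 and 6]{CK}.
\end{enumerate}

For a scalar or vector distribution $f\in H^{-1}(\R^3)$ supported in $\overline D$, with unitary Fourier transform $\hat f$, define the static energy
\[
\|f\|_*^2:=\int_{\R^3}|\hat f(\xi)|^2|\xi|^{-2}\,d\xi .
\]
It is finite since $\hat f$ is bounded near the origin, and it dominates $\|f\|_{H^{-1}}^2$. In particular,
\begin{equation}\label{eq:dual}
|\pair f\psi|\le C\|f\|_*\|\psi\|_{H^1(B)}.
\end{equation}

\begin{lem}\label{lem:pot}
For such $f$ we have
\[
\|\Phi_k*f\|_{H^1(B)}\le C\|f\|_*,\qquad
\Re\pair f{\overline{\Phi_k*f}}=\big(1+\mathcal O(k^2)\big)\|f\|_*^2,
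\]
and, in the vector case, $\|\curl(\Phi_k*f)\|_B\le(1+Ck^2)\|f\|_*$.
\end{lem}

\begin{proof}
Plancherel's theorem gives
\[
\|\curl(\Phi_0*f)\|_{\R^3}^2\le\|\nabla(\Phi_0*f)\|_{\R^3}^2=\pair f{\overline{\Phi_0*f}}=\|f\|_*^2 .
\]
Together with Sobolev's inequality, this settles the case $k=0$. In general,
\[
\Phi_k=\Phi_0+\frac{ik}{4\pi}+R_k,\qquad R_k(x)=k^2|x|\,h(k|x|),
\]
with a fixed entire function $h$. The middle term adds the constant $\frac{ik}{4\pi}\pair f1$ to the potential. This constant has no curl, and its contribution to the pairing is purely imaginary. After multiplication by a fixed cut-off equal to one on $2B$, the kernel $R_k$ has $W^{2,1}(\R^3)$ norm $\mathcal O(k^2)$, so its Fourier transform is $\mathcal O(k^2(1+|\xi|^2)^{-1})$. Thus $\|R_k*f\|_{H^1(B)}\le Ck^2\|f\|_*$, and the lemma follows from \eqref{eq:dual}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

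We begin by undoing the transformation. Let $T(x)=F(\rho x)$, which is the identity on $D$, and set
\[
u=\rho^{-1}T^*\widetilde E,\qquad u^i(x)=E^i(\rho x),\qquad
a_G(v,\phi)=\int_G\big((\curl v)\cdot(\curl\phi)-k^2v\cdot\phi\big)\,dx .
\]
Then $(u-u^i)(x)=\widetilde E^+(\rho x)$ for large $|x|$, so $u-u^i$ is radiating with wave number $k$. Eliminate $\widetilde H$ from \eqref{eq:maxwell} and change variables in the weak formulation by (i). For every compactly supported $\phi\in H(\curl;\R^3)$, this gives
\begin{equation}\label{eq:weak}
a_{\R^3\backslash D}(u,\phi)+\int_D\Big(\rho\tilde\mu^{-1}(\curl u)\cdot(\curl\phi)
-k(\omega\tilde\varepsilon+i\tilde\sigma)u\cdot\phi-i\omega\widetilde J\cdot\phi\Big)dx=0 .
\end{equation}
When $\phi=0$ in $D_{1/2}$, the identity reads
\begin{equation}\label{eq:weakL}
a_{\R^3\backslash D}(u,\phi)+m\int_L\big((\curl u)\cdot(\curl\phi)-g\cdot\phi\big)\,dx=0,
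\end{equation}
where
\begin{equation}\label{eq:g}
m=\eta\rho^t,\qquad
g=\eta^{-1}\Big(\omega^2\rho^{2-t-r}\alpha u+i\omega\rho^{2-t-s}\beta u+i\omega\rho^{-t}\widetilde J\Big).
\end{equation}

Next we introduce the equivalent current. Fix a smooth function $0\le\chi\le1$ that vanishes near $\overline D_{1/2}$ and equals one near $\R^3\backslash D$. Put $w=\chi u$ and $w^+=w-u^i$. Define a current $j$ and a charge $q$ by
\begin{align}
\pair j\phi&=a_D(w,\phi)-m\int_L\big((\curl u)\cdot(\curl(\chi\phi))-g\cdot\chi\phi\big)\,dx,
&&\phi\in H(\curl;D),\label{eq:j}\\
\pair q\psi&=-k^{-2}\pair j{\nabla\psi},&&\psi\in H^1(D).\label{eq:q}
\end{align}
By restricting test functions to $D$, we also regard $j$ and $q$ as elements of $H^{-1}(\R^3)$ supported in $\overline D$. Let $S$ be the least constant such that
\[
|\pair jP|\le S\,[P]\quad\mbox{for all }P\in C^\infty(\overline B)^3,\qquad
[P]:=|P(0)|+k^{-1}\|\nabla P\|_{C^2(\overline B)} .
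\]
Thus $S$ is finite and measures the action of $j$ on slowly varying fields. We shall compare it with
\[
I:=\|E^i\|_{H(\curl;\Omega)}\qquad\mbox{and}\qquad Y:=\|u\|_L+\|g\|_L .
\]
Interior estimates for $\Delta E^i+\omega^2E^i=0$ give $\|E^i\|_{C^3(\rho\overline B)}\le CI$. Hence
\begin{equation}\label{eq:inc}
[u^i]\le CI,\qquad|\pair j{\overline{u^i}}|\le CIS .
\end{equation}

\begin{lem}\label{lem:rep}
For every compactly supported $\phi\in H(\curl;\R^3)$,
\begin{equation}\label{eq:free}
\pair j\phi=a_{\R^3}(w,\phi)=a_{\R^3}(w^+,\phi).
\end{equation}
Moreover, $\|A^\rho_\infty\|_{L^\infty(\mathbb S^2)}\le C\rho S$ and
\begin{equation}\label{eq:rep}
w=u^i+V+\nabla p,\qquad V:=\Phi_k*j,\quad p:=\Phi_k*q .
\end{equation}
\end{lem}

\begin{proof}
Testing \eqref{eq:weakL} with $\chi\phi$ gives the first equality in \eqref{eq:free}. The second holds because $u^i$ solves the free equation. Taking gradients for $\phi$, we find $q=-\operatorname{div}w^+$. Therefore $-\Delta w^+-k^2w^+=j+\nabla q$, and (iii) gives \eqref{eq:rep}.

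The far field of $\nabla p$ is parallel to $\hat x$, and $\widetilde E^+(x)=w^+(x/\rho)$ for large $|x|$. So for each unit vector $\tau\perp\hat x$,
\[
\tau\cdot A^\rho_\infty(\hat x)=\frac{\rho}{4\pi}\pair jP,\qquad P(y)=\tau e^{-ik\hat x\cdot y}.
\]
Since $[P]\le C$, the bound on $A^\rho_\infty$ follows.
\end{proof}

The cloaked contents enter only in the next lemma.

\begin{lem}\label{lem:energy}
The field in the layer satisfies
\[
\rho^{3-s}\|u\|_L^2\le C\Big(\rho SI+\|\widetilde J\|_{D_{1/2}}^2+\rho^{s-1}\|\widetilde J\|_L^2\Big).
\]
\end{lem}

\begin{proof}
Test \eqref{eq:weak} with $\vartheta\overline u$ and \eqref{eq:free} with $\vartheta\overline w$, where $\vartheta$ is a smooth cut-off equal to one on $B$. The integrals over $\R^3\backslash D$ coincide, since $u=w$ there. Subtracting and taking imaginary parts, we get
\[
k\int_D\tilde\sigma u\cdot\overline u\,dx+\omega\,\Re\int_D\widetilde J\cdot\overline u\,dx
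=\Im\pair j{\overline w}=\Im\pair j{\overline{u^i}}+\Im\pair j{\overline{w^+}} .
\]
By \eqref{eq:free}, Green's formula and the radiation condition,
\[
\Im\pair j{\overline{w^+}}
=\lim_{R\to\infty}\Im\int_{|x|=R}\big(\hat x\wedge(\curl w^+)\big)\cdot\overline{w^+}\,ds
=-k\lim_{R\to\infty}\int_{|x|=R}|w^+|^2\,ds\le0 .
\]
Multiplying by $\rho/\omega$ and using \eqref{eq:inc}, we obtain
\[
\rho^2\int_D\tilde\sigma u\cdot\overline u\,dx\le C\rho SI+\int_D\rho|\widetilde J||u|\,dx .
\]
By \eqref{eq:medium}, \eqref{eq:current} and Young's inequality, $\rho|\widetilde J||u|-\frac12\rho^2\tilde\sigma u\cdot\overline u$ is at most $|\widetilde J|^2/(2c_0)$ in $D_{1/2}$ and at most $\rho^{s-1}|\widetilde J|^2/(2c_0)$ in $L$. Since $\rho^2\tilde\sigma\ge c_0\rho^{3-s}\,\mathrm{Id}$ in $L$, the lemma follows.
\end{proof}

We come to the key estimate. Its constants do not involve $c_0$ or $C_0$.

\begin{lem}\label{lem:key}
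There is $k_0=k_0(\omega,D,\Omega)>0$ such that, for $k<k_0$ and all $m>0$,
\[
S\le C\big(kY+\lambda k^2I\big),\qquad\lambda:=1+m^{-1}.
\]
\end{lem}

\begin{proof}
Let $[P]\le1$, so that $|P(0)|\le1$ and $\|P-P(0)\|_{C^3(\overline B)}\le Ck$.

\medskip
\noindent{\it Case 1: $m\le k$.} Since $\curl w=\chi\curl u+\nabla\chi\wedge u$, definition \eqref{eq:j} gives
\[
\pair jP=\int_L(\curl u)\cdot\Psi\,dx+\mathcal O(kY),\qquad
\Psi:=\chi\curl P-m\curl(\chi P).
\]
The field $\Psi$ vanishes near $\overline D_{1/2}$, and $\|\Psi\|_{C^2(\overline D)}\le Ck$. Fix a smooth function $d$ with $d=0$ and $\nabla d=\nu$ on $\partial D$, where $\nu$ is the unit normal, and put $U=d\,\Psi\wedge\nabla d$. On $\partial D$ we have $U=0$ and $\curl U=\nu\wedge(\Psi\wedge\nu)$, so $\Psi-\curl U$ has no tangential component there. Integrate by parts against $\Psi-\curl U$, and test \eqref{eq:weakL} with $U$ extended by zero outside $D$. This gives
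\[
\int_L(\curl u)\cdot\Psi\,dx=\int_L\Big(u\cdot\big(\curl(\Psi-\curl U)\big)+g\cdot U\Big)dx=\mathcal O(kY).
\]
Hence $S\le CkY$.

\medskip
\noindent{\it Case 2: $m\ge k$.} Write $N=\|j\|_*$ and $Q=\|q\|_*$. We first bound the charge. By \eqref{eq:q}, $\pair q\psi$ depends only on $\nabla\psi|_D$. Subtract from $\psi$ its mean over $D$, extend by (ii), and apply \eqref{eq:dual} and Poincar\'e's inequality. The result is
\begin{equation}\label{eq:qdual}
|\pair q\psi|\le CQ\|\nabla\psi\|_D .
\end{equation}
For small $k$, Lemma~\ref{lem:pot} now yields $Q^2\le2\Re\pair q{\overline p}\le CQ\|\nabla p\|_D$. As $\nabla p=w-u^i-V$, it follows that
\begin{equation}\label{eq:Q}
Q\le C(N+Y+I).
\end{equation}
Split $P=(P-P(0))+\nabla(P(0)\cdot x)$. Applying \eqref{eq:dual} to the first part and \eqref{eq:q}, \eqref{eq:qdual} to the second, we obtain
\begin{equation}\label{eq:S}
S\le C(kN+k^2Q)\le C(kN+k^2Y+k^2I).
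\end{equation}
It therefore suffices to prove that $N\le C(Y+\lambda kI)$.

Set $X=\|\curl w\|_D$, and collect the error terms in
\[
\mathcal R=k^2(N+Y+I)^2+kIN .
\]
We compute $\pair j{\overline w}$ in three ways.

First, by \eqref{eq:rep} and \eqref{eq:q},
\[
\pair j{\overline w}=\pair j{\overline V}-k^2\pair q{\overline p}+\pair j{\overline{u^i}} .
\]
Also $\curl w=\curl V+\curl u^i$, so Lemma~\ref{lem:pot} gives $X\le(1+Ck^2)N+CkI$. From that lemma, \eqref{eq:inc}, \eqref{eq:Q} and \eqref{eq:S} we conclude that
\begin{equation}\label{eq:one}
\Re\pair j{\overline w}\ge N^2-C\mathcal R,\qquad X^2\le N^2+C\mathcal R .
\end{equation}

Second, take $\phi=\overline w$ in \eqref{eq:j} and use the pointwise identity
\[
\Re\big((\curl u)\cdot(\curl(\chi^2\overline u))\big)=|\curl w|^2-|\nabla\chi\wedge u|^2 .
\]
This gives
\begin{equation}\label{eq:two}
\Re\pair j{\overline w}\le(1-m)X^2+CmY^2 .
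\end{equation}
By \eqref{eq:one}, the left side is at least $X^2-C\mathcal R$. Hence
\begin{equation}\label{eq:X}
X^2\le C(Y^2+m^{-1}\mathcal R).
\end{equation}

Third, take for $\phi$ in \eqref{eq:free} the extension of $\overline w|_D$ provided by (ii). By \eqref{eq:rep} and Lemma~\ref{lem:pot},
\[
|\pair j{\overline w}|\le C\big(\|\curl w^+\|_B+k^2\|w^+\|_B\big)(X+Y)\le C(N+k^2Q)(X+Y).
\]
Combine this with \eqref{eq:one}, noting that $k^4Q^2\le C\mathcal R$. Young's inequality and \eqref{eq:X} then give
\[
N^2\le C(X^2+Y^2+\mathcal R)\le C(Y^2+\lambda\mathcal R).
\]
Since $m\ge k$, we have $\lambda k^2\le2k$, and so
\[
N^2\le C\big(kN^2+Y^2+\lambda^2k^2I^2+\lambda kIN\big).
\]
For small $k$ this implies $N\le C(Y+\lambda kI)$, as required.
\end{proof}

It remains to count powers of $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta=\min(0,\,2-t-r,\,2-t-s)$. Then
\[
\zeta_1=s+1+2\theta,\qquad\zeta_2=s+\theta\le2-t .
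\]
Moreover $\zeta_1\le3-t$, because $3-t$ is the average of $s+1$ and $5-2t-s$. By \eqref{eq:g},
\[
Y\le C\big(\rho^\theta\|u\|_L+\rho^{-t}\|\widetilde J\|_L\big),\qquad
\lambda\rho^3\le C(\rho^3+\rho^{3-t})\le C\rho^{\min(\zeta_1,3)} .
\]
For $\omega\rho<k_0$, apply Lemma~\ref{lem:key} and then Lemma~\ref{lem:energy}, using $2+\theta=\frac{\zeta_1}2+\frac{3-s}2$:
\begin{align*}
\rho S&\le C\Big(\rho^{\min(\zeta_1,3)}I+\rho^{2+\theta}\|u\|_L+\rho^{\zeta_2}\|\widetilde J\|_L\Big)\\
&\le C\Big(\rho^{\min(\zeta_1,3)}I+(\rho^{\zeta_1}I)^{1/2}(\rho S)^{1/2}
+\rho^{\zeta_1/2}\|\widetilde J\|_{D_{1/2}}+\rho^{\zeta_2}\|\widetilde J\|_L\Big).
\end{align*}
By Young's inequality, the second term contributes at most $\frac12\rho S+C\rho^{\zeta_1}I$. So $\rho S$ is bounded by the right side of \eqref{eq:main}, and Lemma~\ref{lem:rep} finishes the proof.
\end{proof}

\begin{rem}
Smoothness of $\partial D$ beyond the Lipschitz class, and the special form of $\gamma$, are needed only in Case~1 of Lemma~\ref{lem:key}. For $t\le1$ the theorem therefore holds for Lipschitz $D$ and any measurable real symmetric $\gamma(x)$ with eigenvalues in $[c_0,C_0]$, with $\rho_0$ depending also on $c_0,C_0$. Indeed, put $\eta=1$ in \eqref{eq:g} and insert $\gamma^{-1}$ before $\curl u$ in the integrals over $L$. The factor $1-m$ in \eqref{eq:two} becomes $1-m/C_0$, and $\lambda k^2\le(1+\omega)k$, so the argument of Case~2 applies.
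\end{rem}

\begin{thebibliography}{99}

\bibitem{BL} G. Bao and H. Liu, {\it Nearly cloaking the electromagnetic fields}, SIAM J. Appl. Math., 74 (2014), 724--742. Section numbers refer to arXiv:1210.2447.

\bibitem{BLZ} G. Bao, H. Liu and J. Zou, {\it Nearly cloaking the full Maxwell equations: cloaking active contents with general conducting layers}, J. Math. Pures Appl., 101 (2014), 716--733. Statement numbers refer to arXiv:1305.1994.

\bibitem{BH} A. Buffa and R. Hiptmair, {\it Galerkin boundary element methods for electromagnetic scattering}, in Topics in Computational Wave Propagation, Springer, Berlin, 2003, 83--124.

\bibitem{CK} D. Colton and R. Kress, {\it Inverse Acoustic and Electromagnetic Scattering Theory}, 2nd ed., Springer, Berlin, 1998.

\bibitem{DLU} Y. Deng, H. Liu and G. Uhlmann, {\it Full and partial cloaking in electromagnetic scattering}, Arch. Ration. Mech. Anal., 223 (2017), 265--299.

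\bibitem{GLU} A. Greenleaf, M. Lassas and G. Uhlmann, {\it On nonuniqueness for Calder\'on's inverse problem}, Math. Res. Lett., 10 (2003), 685--693.

\bibitem{GJ} M. Gustafsson and B. L. G. Jonsson, {\it Stored electromagnetic energy and antenna Q}, arXiv:1211.5521.

\bibitem{HLZ} R. Hiptmair, J. Li and J. Zou, {\it Universal extension for Sobolev spaces of differential forms and applications}, J. Funct. Anal., 263 (2012), 364--382.

\bibitem{KOVW} R. V. Kohn, D. Onofrei, M. S. Vogelius and M. I. Weinstein, {\it Cloaking via change of variables for the Helmholtz equation}, Comm. Pure Appl. Math., 63 (2010), 973--1016.

\bibitem{KSVW} R. V. Kohn, H. Shen, M. S. Vogelius and M. I. Weinstein, {\it Cloaking via change of variables in electric impedance tomography}, Inverse Problems, 24 (2008), 015016.

\bibitem{Leo} U. Leonhardt, {\it Optical conformal mapping}, Science, 312 (2006), 1777--1780.

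\bibitem{LiuSun} H. Liu and H. Sun, {\it Enhanced near-cloak by FSH lining}, J. Math. Pures Appl., 99 (2013), 17--42.

\bibitem{LiuZhou} H. Liu and T. Zhou, {\it On approximate electromagnetic cloaking by transformation media}, SIAM J. Appl. Math., 71 (2011), 218--241.

\bibitem{NT1} H.-M. Nguyen and L. Tran, {\it Approximate cloaking for electromagnetic waves via transformation optics: cloaking vs infinite energy}, arXiv:1811.00406.

\bibitem{NT2} H.-M. Nguyen and L. Tran, {\it Approximate cloaking for time-dependent Maxwell equations via transformation optics}, arXiv:1901.04330.

\bibitem{NV} H.-M. Nguyen and M. S. Vogelius, {\it A representation formula for the voltage perturbations caused by diametrically small conductivity inhomogeneities. Proof of uniform validity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 26 (2009), 2283--2315.

\bibitem{PSS} J. B. Pendry, D. Schurig and D. R. Smith, {\it Controlling electromagnetic fields}, Science, 312 (2006), 1780--1782.

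\bibitem{Van} G. A. E. Vandenbosch, {\it Reactive energies, impedance, and Q factor of radiating structures}, IEEE Trans. Antennas Propag., 58 (2010), 1112--1127.

\end{thebibliography}

\end{document}
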